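# Krawtchouk polynomials are the exact extremizers of moments of Rademacher chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real $p\ge3$, we prove that the Krawtchouk polynomial maximizes $\|f\|_p/\|f\|_2$ among homogeneous polynomials of degree $k$ on $\{-1,1\}^n$. It is the only maximizer up to scaling and sign changes of the variables. The threshold $p=3$ is optimal in every degree $k\ge1$. For every $p>2$, we also determine the maximal ratio for Hamming spheres and Hamming balls up to a factor depending only on $p$.

## 1. Introduction

Give $\{-1,1\}^n$ the uniform probability measure. For a nonempty $J\subseteq\{0,\dots,n\}$, let $V_J$ be the real span of the monomials $\prod_{i\in I}x_i$ with $|I|\in J$. Let $\mathbb S_J$ be its $L^2$ unit sphere, and put
$$\Lambda_p(n,J)=\max_{f\in\mathbb S_J}\|f\|_p .$$
We write $\Lambda_p(n,k)$ when $J=\{k\}$ (Fourier support in a Hamming sphere), and $\Lambda_p(n,\le k)$ when $J=\{0,\dots,k\}$ (a Hamming ball). For $p\ge2$, complex coefficients give the same constants, because $\|f\|_p^2\le\|\operatorname{Re}f\|_p^2+\|\operatorname{Im}f\|_p^2$.

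The Krawtchouk polynomial and its normalization are
$$K_{n,k}(x)=\sum_{|I|=k}\prod_{i\in I}x_i,\qquad \kappa_{n,k}=\binom nk^{-1/2}K_{n,k}.$$

### Previous results

For $0<\alpha\le1/2$, let $y\in(0,1]$ be the solution of
$$\alpha=y\,\frac{(1+y)^{p-1}-(1-y)^{p-1}}{(1+y)^p+(1-y)^p}.\tag{1}$$
With $H$ the binary entropy, define
$$\psi(p,\alpha)=\log_2\frac{(1+y)^p+(1-y)^p}{2}-p\alpha\log_2y-\frac p2H(\alpha),\qquad B_p(n,k)=2^{n\psi(p,k/n)/p}.$$

Bonami [Bo] proved $\Lambda_p(n,\le k)\le(p-1)^{k/2}$. The main theorem of Kirshner and Samorodnitsky [KS1] states that, for $1\le k\le n/2$,
$$\Lambda_4(n,k)^4\le 2^{n\psi(4,k/n)}\le O(k^{3/2})\,\mathbb E\kappa_{n,k}^4 .$$
They conjectured that $\Lambda_4(n,k)=\|\kappa_{n,k}\|_4$. Aaronson [A] proved this by a compression of the Fourier coefficients.

Kirshner and Samorodnitsky [KS2, Theorem 1.3 and Corollary 1.4] then showed that, for all $p\ge2$,
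$$\Lambda_p(n,\le k)^p\le B_p(n,k)^p\le n\,C^pk^{p/4}\,\mathbb E|\kappa_{n,k}|^p.\tag{2}$$
They remarked that Aaronson's argument appears to extend to even integers $p$, but that it is not clear how to treat general $p$. To our knowledge, (2) is the best general estimate available. It is, for example, the bound used in the recent paper [We].

In the linear case $k=1$, exact extremality for $p\ge3$ is classical [Wh, E, Ko].

### New results

Call $f$ *signed-symmetric* if $f(\sigma_1x_1,\dots,\sigma_nx_n)$ is a symmetric function for some choice of signs $\sigma_i$.

**Theorem 1 (exact extremizers).**

(a) For every real $p\ge3$ and all $0\le k\le n$,
$$\Lambda_p(n,k)=\|\kappa_{n,k}\|_p .$$
The maximizers in $\mathbb S_{\{k\}}$ are exactly the functions $\pm\kappa_{n,k}(\sigma_1x_1,\dots,\sigma_nx_n)$ with $\sigma\in\{-1,1\}^n$.

(b) Let $J$ be arbitrary, and let $\Phi\in C^2(\mathbb R)$ have convex second derivative. Then the maximum of $\mathbb E\Phi(f)$ on $\mathbb S_J$ is attained at a symmetric function, that is, at a combination $\sum_{j\in J}c_j\kappa_{n,j}$. If $\Phi(t)=|t|^p$ with $p>3$, every maximizer is signed-symmetric.

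Part (b) reduces the problem for a Hamming ball of radius $k$ to $k+1$ variables. It also applies to $e^{\lambda t}$, and to $(|t|-s)_+^3$ for $s\ge0$.

**Theorem 2 (the threshold is optimal).** Let $2<p<3$ and $k\ge1$. For infinitely many $n$, the function $\kappa_{n,k}$ is not even a local maximizer of $\|f\|_p$ on $\mathbb S_{\{k\}}$.

**Theorem 3 (sharp order for every $p>2$).** Let $p>2$, $1\le k\le n/2$ and $B=B_p(n,k)$. Then
$$(8k)^{-1/4}B\le\|\kappa_{n,k}\|_p\le\Lambda_p(n,k)\le C_p\,k^{-1/4}B,\tag{3}$$
$$\frac{c\,B^2}{1+\sqrt k\,(1-2k/n)}\le\Lambda_p(n,\le k)^2\le\frac{C_p\,B^2}{1+\sqrt k\,(1-2k/n)}.\tag{4}$$
Here $c>0$ is absolute. The constant $C_p$ depends only on $p$ and is bounded on $[p_0,\infty)$ for each $p_0>2$.

By (2), the $p$-th moment of $\kappa_{n,k}$ was known to be maximal up to a factor $nC^pk^{p/4}$. We replace this factor by $1$ for $p\ge3$. For $2<p<3$ we replace it by a constant depending only on $p$, and show that it cannot be $1$.

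Theorem 3 sharpens [KS1] even at $p=4$, where it gives
$$\Lambda_4(n,k)^4\asymp\frac{2^{n\psi(4,k/n)}}{k},\qquad \Lambda_4(n,\le k)^4\asymp\frac{2^{n\psi(4,k/n)}}{1+k(1-2k/n)^2}.$$

Finally, let $G$ be a standard Gaussian variable, and let $h_k$ be the Hermite polynomial of degree $k$ with positive leading coefficient and $\mathbb Eh_k(G)^2=1$.

**Corollary 4.** If $p\ge3$ and $X$ lies in the $k$-th Wiener chaos, then $\|X\|_p\le\|h_k(G)\|_p\|X\|_2$.

Janson [J] asked whether Hermite polynomials are extremal for moment ratios on a Wiener chaos, and Larsson-Cohn [L] gave a partial negative answer. Corollary 4 gives a positive answer for every pair of exponents $(2,p)$ with $p\ge3$. The case of even $p$ was known.

We do not determine the exact maximizers for $2<p<3$.

## 2. Proof of Theorem 1

Like Aaronson, we work with two coordinates at a time. We do not expand moments in Fourier coefficients. Instead, we place $f$ on a path in $\mathbb S_J$ along which $\mathbb E\Phi$ is convex.

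### 2.1. A convex path

The following one-variable fact underlies the classical linear case [E].

**Lemma 5.** Suppose $\Phi\in C^2(\mathbb R)$ and $\Phi''$ is convex. For $a,b\in\mathbb R$, the function
$$u_{a,b}(t)=\tfrac12\big[\Phi(a+\sqrt t\,b)+\Phi(a-\sqrt t\,b)\big]$$
is convex on $[0,1]$. For $\Phi=|\cdot|^p$, it is not affine if $p>3$ and $b\ne0$, or if $p=3$ and $|b|>|a|$.

*Proof.* We have
$$u_{a,b}'(t)=\frac{b^2}{4}\int_0^1\big[\Phi''(a+s\sqrt t\,b)+\Phi''(a-s\sqrt t\,b)\big]\,ds .$$
The function $v\mapsto\Phi''(a+v)+\Phi''(a-v)$ is even and convex, hence nondecreasing in $|v|$. So $u'_{a,b}$ is nondecreasing. In the two stated cases this function of $v$ is nonconstant on $[0,|b|]$, and therefore $u'_{a,b}(1)>u'_{a,b}(0)$. ∎

Given functions $A,D,S,T$ of $x_3,\dots,x_n$, set
$$f_t=A+x_1x_2D+\sqrt t\,(x_1+x_2)S+\sqrt{1-t}\,(x_1-x_2)T,\qquad 0\le t\le1.\tag{5}$$
If $x_1=x_2$, then $f_t=A+D+2\sqrt t\,x_1S$. If $x_1=-x_2$, then $f_t=A-D+2\sqrt{1-t}\,x_1T$. Hence
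$$\mathbb E\Phi(f_t)=\tfrac12\,\mathbb E\,u_{A+D,\,2S}(t)+\tfrac12\,\mathbb E\,u_{A-D,\,2T}(1-t).\tag{6}$$
By Lemma 5, this is convex in $t$. It is affine only if each of the finitely many convex functions averaged on the right is affine.

Every function $f$ has a unique decomposition
$$f=A+x_1x_2D+(x_1+x_2)S_0+(x_1-x_2)T_0,$$
where $A,D,S_0,T_0$ depend only on the other variables. The four terms are orthogonal. If $f\in V_J$, then each term lies in $V_J$. Call the pair $\{1,2\}$ *mixed* for $f$ if neither $S_0$ nor $T_0$ is identically zero. Define mixed pairs $\{i,j\}$ in the same way.

Suppose that $f\in\mathbb S_J$ and that $\{1,2\}$ is mixed. Put
$$\theta=\frac{\|S_0\|_2^2}{\|S_0\|_2^2+\|T_0\|_2^2}\in(0,1),\qquad S=\frac{S_0}{\sqrt\theta},\qquad T=\frac{T_0}{\sqrt{1-\theta}}.$$
Then $\|S\|_2=\|T\|_2$, so the path (5) has constant $L^2$ norm. Also $f_\theta=f$. This proves the first part of the next lemma.

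**Lemma 6.**

(i) If $f\in\mathbb S_J$ has a mixed pair, there is a continuous path $(f_t)_{0\le t\le1}$ in $\mathbb S_J$ with $f_\theta=f$ for some $0<\theta<1$, such that $t\mapsto\mathbb E\Phi(f_t)$ is convex whenever $\Phi''$ is convex. For $p>3$, the function $t\mapsto\mathbb E|f_t|^p$ is not constant.

(ii) If $f$ has no mixed pair, then $f$ is signed-symmetric.

*Proof of (ii).* Put $\sigma_1=1$. For $j\ge2$, decompose $f$ with respect to $\{1,j\}$. If $T_0=0$, put $\sigma_j=1$. Otherwise $S_0=0$, and we put $\sigma_j=-1$. Then $f(\sigma_1x_1,\dots,\sigma_nx_n)$ is invariant under every transposition $(1\,j)$. These transpositions generate the symmetric group. ∎

### 2.2. Proof of (b), and of (a) except for uniqueness at $p=3$

Let $\mathcal M\subseteq\mathbb S_J$ be the set of maximizers of $\mathbb E\Phi$. It is nonempty and compact. We prove:

> $(*)$ Every connected component of $\mathcal M$ contains a signed-symmetric function.

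A component is compact, so we may choose $f$ maximizing $\mathbb Ef^4$ on it. Suppose $f$ has a mixed pair, and take the path from Lemma 6(i).

A convex function on $[0,1]$ that attains its maximum at an interior point is constant. Applied to $\mathbb E\Phi(f_t)$, this shows that the path lies in $\mathcal M$, and hence in the chosen component. Applied next to $\mathbb Ef_t^4$, it shows that $\mathbb Ef_t^4$ is constant. This contradicts Lemma 6(i). So $f$ has no mixed pair, and Lemma 6(ii) gives $(*)$.

Sign changes of the variables preserve $\mathbb S_J$ and the distribution of $f$. Therefore a symmetric maximizer exists. If $\Phi=|\cdot|^p$ with $p>3$, Lemma 6(i) shows directly that no maximizer has a mixed pair. This proves (b).

The only symmetric elements of $\mathbb S_{\{k\}}$ are $\pm\kappa_{n,k}$. So (a) follows, apart from uniqueness at $p=3$.

### 2.3. Uniqueness at $p=3$

Write $\kappa=\kappa_{n,k}$. For $p>2$ the functional $\mathbb E|f|^p$ is $C^2$. For a unit vector $g\in V_{\{k\}}$ orthogonal to $\kappa$,
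$$\frac{d^2}{ds^2}\,\mathbb E|\kappa\cos s+g\sin s|^p\Big|_{s=0}=-p\,Q_p(g),\tag{7}$$
where
$$Q_p(g)=\mathbb E|\kappa|^p\,\mathbb Eg^2-(p-1)\,\mathbb E\big[|\kappa|^{p-2}g^2\big].$$

The cases $k=0$ and $k=n$ are trivial, so let $0<k<n$. Since $\kappa$ is a maximizer, $Q_3$ is positive semidefinite on $W=V_{\{k\}}\cap\kappa^\perp$. It suffices to show that it is positive definite. Indeed, $\kappa$ and its signed copies are then isolated points of $\mathcal M$, and by $(*)$ they exhaust $\mathcal M$.

Suppose that the kernel $Z\subseteq W$ of $Q_3$ is nonzero. It is invariant under permutations of the variables and contains no nonzero symmetric function. Subtracting a suitable transposed copy from a nonzero element of $Z$, and relabelling, we obtain a nonzero $g\in Z$ that is antisymmetric in $x_1,x_2$. Thus $g=(x_1-x_2)T$ for a function $T$ of the other variables.

Write $\kappa=A+x_1x_2D+(x_1+x_2)S$. Here $S$ is a nonzero multiple of $K_{n-2,k-1}$. Scale $g$ so that $\|T\|_2=\|S\|_2$. The path (5) then lies in $\mathbb S_{\{k\}}$ and satisfies
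$$f_{1-\varepsilon^2}=\kappa+\varepsilon g+O(\varepsilon^2).$$
Since $\kappa$ is a critical point on the sphere and $Q_3(g)=0$,
$$\mathbb E|f_{1-\varepsilon^2}|^3=\mathbb E|\kappa|^3+o(\varepsilon^2).$$

The convex function $t\mapsto\mathbb E|f_t|^3$ therefore has left derivative zero at $t=1$, so it attains its minimum there. It also attains its maximum there, so it is constant. By (6) and Lemma 5, $|2S|\le|A+D|$ everywhere.

Let $K(j)$ be the value of $K_{n,k}$ at a point with $j$ negative coordinates. The values of $\kappa$ at $x_1=x_2=\pm1$ are $A+D\pm2S$. Hence
$$K(j)K(j+2)\ge0\qquad(0\le j\le n-2).\tag{8}$$

Summing $K_{n,k}$ over the neighbours of a point gives
$$(n-j)K(j+1)+jK(j-1)=(n-2k)K(j).$$
Since $K(0)\ne0$, no two consecutive values vanish. Also $K(n)\ne0$. A zero $K(j)=0$ would therefore have $0<j<n$ and force $K(j-1)K(j+1)<0$, contradicting (8).

So $K$ has no zeros, and (8) gives $K(j)>0$ for every even $j$. But then $\mathbb E[K_{n,k}(1+x_1\cdots x_n)]>0$. This contradicts orthogonality, since $0<k<n$. Hence $Z=0$, and Theorem 1 is proved. ∎

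## 3. Proofs of Corollary 4 and Theorem 2

In this section $k$ and $p>2$ are fixed, and implied constants may depend on them. Let $\varphi$ be the standard Gaussian density, and let $Y_m$ be a sum of $m$ independent uniform signs.

### 3.1. Gaussian approximation

We use three standard facts.

*Polynomial approximation.* With $s=\sum_i x_i$,
$$(j+1)K_{n,j+1}=sK_{n,j}-(n-j+1)K_{n,j-1}.$$
Hence $\kappa_{n,k}=P_{n,k}(s)$ for a polynomial $P_{n,k}$ of degree $k$. Comparison with the Hermite recurrence gives, for $|m-n|\le2$,
$$P_{n,k}(\sqrt m\,t)=h_k(t)+O\big((1+|t|)^k/n\big).\tag{9}$$

*Local limit theorem.* By Stirling's formula, at points $t$ in the support of $Y_m/\sqrt m$ with $|t|\le m^{1/8}$,
$$\mathbb P(Y_m=\sqrt m\,t)=\frac2{\sqrt m}\,\varphi(t)\Big(1+O\Big(\frac{1+t^4}m\Big)\Big).\tag{10}$$
For integrands of polynomial growth, the range $|t|>m^{1/8}$ contributes less than any negative power of $m$. This holds for both the binomial and the Gaussian weights.

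*Midpoint rule.* If $F\in C^1$, $F'$ is locally absolutely continuous, and $F,F''\in L^1(\mathbb R)$, then for all $a\in\mathbb R$ and $\eta>0$,
$$\Big|\eta\sum_{j\in\mathbb Z}F(a+j\eta)-\int F\Big|\le\frac{\eta^2}{8}\int|F''|.\tag{11}$$

Applying these facts with $F=|h_k|^p\varphi$ gives
$$\mathbb E|\kappa_{n,k}|^p=\mathbb E|h_k(G)|^p+O(1/n).\tag{12}$$

*Proof of Corollary 4.* By $L^2$ density and Fatou's lemma, we may assume that
$$X=\sum_{|\nu|=k}c_\nu\prod_{i=1}^dh_{\nu_i}(G_i)$$
with independent standard Gaussians $G_i$. Take $d$ disjoint blocks $x^{(i)}$ of $N$ signs each, and put
$$f_N=\sum_{|\nu|=k}c_\nu\prod_{i=1}^d\kappa_{N,\nu_i}(x^{(i)}).$$
This function is homogeneous of degree $k$, and $\|f_N\|_2=\|X\|_2$. By (9) and the central limit theorem, it converges to $X$ in distribution. Theorem 1 and (12) now give
$$\|X\|_p\le\liminf_N\|f_N\|_p\le\lim_N\|\kappa_{dN,k}\|_p\|X\|_2=\|h_k(G)\|_p\|X\|_2.\qquad∎$$

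### 3.2. Proof of Theorem 2

Let $\gamma=p-2\in(0,1)$ and $N=n-2$. Consider
$$g=\frac{x_1-x_2}{\sqrt2}\,\kappa_{N,k-1}(x_3,\dots,x_n).$$
This is a unit vector in $V_{\{k\}}$ orthogonal to $\kappa=\kappa_{n,k}$. By (7), it suffices to show that $Q_p(g)<0$ for infinitely many $n$. Since $g$ vanishes unless $x_1+x_2=0$,
$$\mathbb E\big[|\kappa|^\gamma g^2\big]=\mathbb E\big[|P_{n,k}(Y_N)|^\gamma P_{N,k-1}(Y_N)^2\big].$$

**Step 1: choice of $n$.** The zeros $\xi$ of $h_k$ are real and simple. By Dirichlet's simultaneous approximation theorem, there is a sequence of integers $m\to\infty$ along which $\operatorname{dist}(m\xi,\mathbb Z)\to0$ for every zero $\xi$. Take
$$N=4m^2+1,\qquad\eta=2/\sqrt N .$$
Then $\xi/\eta=m\xi+o(1)$, so $\operatorname{dist}(\xi/\eta,\mathbb Z)\to0$.

Since $N$ is odd, $Y_N/\sqrt N$ takes its values among the points $t_j=(j+\frac12)\eta$. For large $m$, all these points are at distance at least $\eta/4$ from every zero.

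**Step 2: reduction to a Riemann sum.** Put $F=|h_k|^\gamma h_{k-1}^2\varphi$. For $a\ge0$ and $b>0$ we have $|a^\gamma-b^\gamma|\le b^{\gamma-1}|a-b|$. Moreover, for each fixed $L$ the sums
$$\eta\sum_j|h_k(t_j)|^{\gamma-1}(1+|t_j|)^L\varphi(t_j)$$
stay bounded. This is because the zeros are simple, $\gamma-1>-1$, and the points $t_j$ stay $\eta/4$ away from the zeros. So (9) and (10) yield
$$\mathbb E\big[|\kappa|^\gamma g^2\big]=\eta\sum_jF(t_j)+O(\eta^2).\tag{13}$$

**Step 3: the contribution of the zeros.** Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$. Put $U(t)=|t|^\gamma\chi(t)$ and
$$a_\xi=|h_k'(\xi)|^\gamma h_{k-1}(\xi)^2\varphi(\xi).$$
Since $h_k'=\sqrt k\,h_{k-1}$, each $a_\xi$ is positive.

The function $F_0=F-\sum_\xi a_\xi U(\cdot-\xi)$ is $C^1$, and its second derivative is $O(|t-\xi|^{\gamma-1})$ near each zero. It satisfies the hypotheses of (11), so its midpoint error is $O(\eta^2)$.

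Fix a zero $\xi$, and write $\xi/\eta=\ell+\delta$ with $\ell\in\mathbb Z$ and $\delta\to0$. With $v(t)=|t-\delta|^\gamma\chi(\eta(t-\delta))$, we have
$$\eta\sum_jU(t_j-\xi)-\int U=\eta^{1+\gamma}\sum_{j\in\mathbb Z}\Big(v(j+\tfrac12)-\int_j^{j+1}v\Big).$$
The bound $|v''(t)|\le C|t-\delta|^{\gamma-2}$ holds uniformly in $\eta$. Hence the $j$-th summand is $O((1+|j|)^{\gamma-2})$, which is summable. By dominated convergence, the sum tends to
$$c_\gamma=\sum_{j\in\mathbb Z}\Big(|j+\tfrac12|^\gamma-\int_j^{j+1}|t|^\gamma\,dt\Big).$$
Every term is positive, because $|t|^\gamma$ is strictly concave on each interval $[j,j+1]$. With $c_*=c_\gamma\sum_\xi a_\xi>0$, we conclude that
$$\eta\sum_jF(t_j)=\int F+(c_*+o(1))\,\eta^{p-1}.\tag{14}$$

**Step 4: conclusion.** Since $(h_k'\varphi)'=-kh_k\varphi$, integration by parts gives
$$(p-1)\int F=\frac1k\int\big(|h_k|^{p-2}h_k\big)'\,h_k'\,\varphi=\mathbb E|h_k(G)|^p.$$
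Combining this with (12), (13) and (14), we obtain
$$Q_p(g)=-(p-1)(c_*+o(1))\,\eta^{p-1}+O(\eta^2).$$
As $p-1<2$, this is negative for all large $m$ in our sequence. ∎

## 4. Proof of Theorem 3

Let $q=p/(p-1)\in(1,2)$ and $\alpha=k/n$. Let $\Pi_j$ be the orthogonal projection onto degree $j$, and put $T_w=\sum_jw^j\Pi_j$ for $w\in\mathbb C$. By duality,
$$\Lambda_p(n,J)^2=\max_{g\ne0}\frac{\sum_{j\in J}\|\Pi_jg\|_2^2}{\|g\|_q^2}.\tag{15}$$

We recover $\Pi_j$ from $T_w$ by a contour integral. Complex noise parameters go back to [Be, Ws], and have been applied to polynomial inequalities on the cube in [IT, EI]. Complex hypercontractivity concerns the $w$ for which $T_w$ is a contraction. To capture the dependence on $k/n$, we need a contour that leaves that region.

In Sections 4.1 and 4.2, $x$ denotes a single uniform sign.

### 4.1. A real two-point inequality

Let $y$ be given by (1). Define $z\in(0,1]$ by requiring $(1+yx)^{p-1}$ to be proportional to $1+zx$. If $\alpha<1/2$, then for some $\tau>0$,
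$$z=\tanh\tau,\qquad y=\tanh((q-1)\tau).$$
If $\alpha=1/2$, then $y=z=1$. Set
$$r=\frac yz\in(0,1],\qquad M=\frac{1+rz^2}{\|1+zx\|_q^2}.$$
Equation (1) says that
$$\alpha=\frac{yz}{1+yz}=\frac{rz^2}{1+rz^2}.\tag{16}$$

Equality in Hölder's inequality gives $\|1+yx\|_p\|1+zx\|_q=1+yz$. Therefore $M=(1-\alpha)\|1+yx\|_p^2$. Also $r=y^2(1-\alpha)/\alpha$. Substituting, we find
$$M^nr^{-k}=\Big(\|1+yx\|_p^2\;y^{-2\alpha}\,2^{-H(\alpha)}\Big)^n=B^2.\tag{17}$$

For $\alpha<1/2$,
$$\frac{1-r}{1-yz}=\frac{\tanh((2-q)\tau)}{\tanh\tau}\in[2-q,\,1],\qquad 1-yz=\frac{1-2\alpha}{1-\alpha}.$$
Consequently, for all $\alpha\le1/2$,
$$(2-q)(1-2\alpha)\le1-r\le2(1-2\alpha).\tag{18}$$

**Lemma 7.** For all $a,b\ge0$, we have $a^2+rb^2\le M\|a+bx\|_q^2$.

*Proof.* The right side is symmetric in $a,b$, and $r\le1$. We may therefore assume $b\le a$. By homogeneity and continuity, take $a=1$ and $b=\tanh v$ with $v>0$. Then
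$$\frac{1+rb^2}{\|1+bx\|_q^2}=\frac{\cosh^2v+r\sinh^2v}{\cosh(qv)^{2/q}}.$$
The derivative in $v$ has the sign of
$$r\sinh v\cosh((q-1)v)-\cosh v\sinh((q-1)v).$$
This is the sign of $r-\rho(v)$, where $\rho(v)=\tanh((q-1)v)/\tanh v$. The function $\rho$ increases to $1$, since
$$(\log\rho)'(v)=\frac{2(q-1)}{\sinh(2(q-1)v)}-\frac2{\sinh2v}>0 .$$
If $\alpha<1/2$, then $r=\rho(\tau)$, so the ratio is largest at $v=\tau$. If $\alpha=1/2$, the ratio is increasing. In both cases its supremum is its value at $b=z$, which is $M$. ∎

### 4.2. A complex two-point inequality

Define
$$R=\frac{2}{1-2^{2/p-1}},\qquad\lambda=\frac{q(2-q)}{2(1+R^2)^2},\qquad\delta=\frac\lambda9 .$$
These numbers depend only on $p$. We have $\delta\le1/R<1$, and $\delta$ is bounded away from zero for $p\ge p_0>2$.

**Lemma 8.** Let $w(\theta)=r(1+\delta\sin^2\theta)e^{i\theta}$. For every real $\theta$, we have $\|T_{w(\theta)}\|_{q\to p}\le M^n$ on complex-valued functions on $\{-1,1\}^n$.

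*Proof.* Write $w=w(\theta)$. Since $q\le p$, the bound tensorizes by Minkowski's inequality (see [Be]). So it suffices to treat $n=1$. By duality, homogeneity and continuity, we must show that
$$|1+w\zeta\zeta'|\le M\,\|1+\zeta x\|_q\,\|1+\zeta'x\|_q\qquad(\zeta,\zeta'\in\mathbb C).\tag{19}$$

*Case 1: $\max(|\zeta|,|\zeta'|)>R$.* Lemma 7 at $(a,b)=(1,0)$ and $(1,1)$ gives $M\ge1$ and $M\ge(1+r)2^{-2/p}\ge2^{1-2/p}r$. Hence
$$M-r\ge(1-2^{2/p-1})M\ge2/R .$$
Since $\|1+\zeta x\|_q\ge\max(1,|\zeta|)$, and likewise for $\zeta'$,
$$\frac{|1+w\zeta\zeta'|}{\|1+\zeta x\|_q\|1+\zeta'x\|_q}\le\frac1R+|w|\le\frac1R+r+\delta\le M.$$

*Case 2: $|\zeta|,|\zeta'|\le R$.* Write $\zeta=|\zeta|e^{i\beta}$ and $\zeta'=|\zeta'|e^{i\beta'}$. For $|u|\le1$, put
$$\Gamma(u)=\frac{(1+u)^{q/2}+(1-u)^{q/2}}2=1-\sum_{j\ge1}c_ju^{2j}.$$
Since $0<q/2<1$, all the $c_j$ are positive, and $c_1=q(2-q)/8$.

With $u=2|\zeta|/(1+|\zeta|^2)$, we have $\|1+\zeta x\|_q^q=(1+|\zeta|^2)^{q/2}\,\Gamma(u\cos\beta)$. Moreover,
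$$\Gamma(u\cos\beta)\ge\Gamma(u)+c_1u^2\sin^2\beta\ge\Gamma(u)\,(1+c_1u^2\sin^2\beta).$$
Now use $2/q\ge1$, Lemma 7, and $c_1u^2\ge\lambda r|\zeta|^2$. These give
$$M\|1+\zeta x\|_q^2\ge(1+r|\zeta|^2)(1+c_1u^2\sin^2\beta)\ge1+r|\zeta|^2(1+\lambda\sin^2\beta).$$
The same bound holds for $\zeta'$, with $\beta'$ in place of $\beta$.

Put $t=r|\zeta\zeta'|\le R^2$. By Cauchy–Schwarz, and since $\sqrt{1+v}\ge1+v/3$ on $[0,3]$,
$$\begin{aligned}M\|1+\zeta x\|_q\|1+\zeta'x\|_q&\ge1+t\sqrt{1+\lambda(\sin^2\beta+\sin^2\beta')}\\&\ge1+t+\frac{\lambda t}3(\sin^2\beta+\sin^2\beta').\end{aligned}\tag{20}$$

For the left side of (19), put $\omega=\theta+\beta+\beta'$. From $|1+te^{i\omega}|^2=(1+t)^2-2t(1-\cos\omega)$ we get
$$|1+te^{i\omega}|\le1+t-\frac{t(1-\cos\omega)}{1+t}\le1+t-\frac{t\sin^2\omega}{2(1+R^2)}.$$
Since $\lambda\le1/(2(1+R^2))$, it follows that
$$|1+w\zeta\zeta'|\le1+t-\frac{\lambda t}3\sin^2\omega+\delta t\sin^2\theta.\tag{21}$$

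Finally, $|\sin\theta|\le|\sin\omega|+|\sin\beta|+|\sin\beta'|$, so
$$\delta\sin^2\theta\le\frac\lambda3\big(\sin^2\omega+\sin^2\beta+\sin^2\beta'\big).$$
Together with (20) and (21), this proves (19). ∎

### 4.3. Upper bounds

Below, $C_p$ may change from line to line. The curve $w(\theta)$ winds once around the origin, and $|w'(\theta)/w(\theta)|\le1+\delta\le2$. By Cauchy's formula,
$$\Pi_j=\frac1{2\pi i}\oint T_w\,w^{-j-1}\,dw .$$
Lemma 8 therefore gives, for $0\le j\le n$,
$$\|\Pi_j\|_{q\to p}\le\frac{M^nr^{-j}}\pi\int_0^{2\pi}(1+\delta\sin^2\theta)^{-j}\,d\theta\le\frac{C_pM^nr^{-j}}{\sqrt{j+1}}.\tag{22}$$
The last step uses $1+\delta\sin^2\theta\ge\exp(2\delta\theta^2/\pi^2)$ for $|\theta|\le\pi/2$. It gives $C_p=O(\delta^{-1/2})$.

We have $\|\Pi_jg\|_2^2=\langle\Pi_jg,g\rangle\le\|\Pi_j\|_{q\to p}\|g\|_q^2$. Taking $j=k$ and using (15) and (17) proves the upper bound in (3).

For the ball, sum (22) over $j\le k$. The sequences $r^{k-j}$ and $(j+1)^{-1/2}$ are oppositely ordered. For $r<1$, Chebyshev's sum inequality therefore gives
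$$\Lambda_p(n,\le k)^2\le C_pB^2\sum_{j=0}^k\frac{r^{k-j}}{\sqrt{j+1}}\le\frac{2C_pB^2}{\sqrt k\,(1-r)}.$$
For all $r\le1$, Lemma 8 at $\theta=0$ also gives
$$\sum_{j\le k}\|\Pi_jg\|_2^2\le r^{-k}\langle T_rg,g\rangle\le B^2\|g\|_q^2 ,$$
so $\Lambda_p(n,\le k)^2\le B^2$. These two bounds and (18) give the upper bound in (4). The constants are bounded for $p\ge p_0>2$, since $\delta$ and $2-q$ are then bounded away from zero.

### 4.4. Lower bounds

Let $g=\prod_{i=1}^n(1+zx_i)$, so that $\Pi_jg=z^jK_{n,j}$. Put $b_j=\binom nj\alpha^j(1-\alpha)^{n-j}$. By (16) and (17),
$$\frac{\|\Pi_jg\|_2^2}{\|g\|_q^2}=\frac{M^n\binom njz^{2j}}{(1+rz^2)^n}=B^2r^{k-j}b_j.\tag{23}$$
The standard estimate $\binom nk\ge2^{nH(\alpha)}/\sqrt{8n\alpha(1-\alpha)}$ [MS, Ch. 10, Lemma 7] gives $b_k\ge(8k)^{-1/2}$. By Hölder's inequality,
$$\|\kappa_{n,k}\|_p^2\ge\frac{\langle\kappa_{n,k},g\rangle^2}{\|g\|_q^2}=B^2b_k\ge\frac{B^2}{\sqrt{8k}}.$$
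This completes the proof of (3).

For the ball, note that $n-k\ge k$. So for $0\le i<k$,
$$\frac{b_{k-i-1}}{b_{k-i}}=\frac{k-i}{k}\cdot\frac{n-k}{n-k+i+1}\ge\frac{k-i}{k+i+1}\ge1-\frac{2i+1}k .$$
Let $L=\frac12\min\{\sqrt k,\,(1-r)^{-1}\}$, with $(1-r)^{-1}=\infty$ if $r=1$. For integers $0\le i\le L$,
$$b_{k-i}\ge\Big(1-\frac{i^2}k\Big)b_k\ge\frac34b_k,\qquad r^i\ge1-i(1-r)\ge\frac12 .$$
There are at least $L$ such integers. By (15) and (23),
$$\Lambda_p(n,\le k)^2\ge\frac38\cdot\frac{LB^2}{\sqrt{8k}}=\frac{3B^2}{16\sqrt8}\min\Big\{1,\frac1{\sqrt k\,(1-r)}\Big\}.$$
Together with (18), this gives the lower bound in (4). ∎

## References

[A] J. Aaronson, *Functions with large additive energy supported on a Hamming sphere*, arXiv:1805.05295.

[Be] W. Beckner, *Inequalities in Fourier analysis*, Ann. of Math. 102 (1975), 159–182.

[Bo] A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970), 335–402.

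[E] M. L. Eaton, *A note on symmetric Bernoulli random variables*, Ann. Math. Statist. 41 (1970), 1223–1226.

[EI] A. Eskenazis and P. Ivanisvili, *Polynomial inequalities on the Hamming cube*, Probab. Theory Related Fields 178 (2020), 235–287.

[IT] P. Ivanisvili and T. Tkocz, *Comparison of moments of Rademacher chaoses*, arXiv:1807.04358.

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[Ko] R. Komorowski, *On the best possible constants in the Khintchine inequality for $p\ge3$*, Bull. London Math. Soc. 20 (1988), 73–75.

[KS1] N. Kirshner and A. Samorodnitsky, *On $\ell_4:\ell_2$ ratio of functions with restricted Fourier support*, arXiv:1801.08507.

[KS2] N. Kirshner and A. Samorodnitsky, *A moment ratio bound for polynomials and some extremal properties of Krawchouk polynomials and Hamming spheres*, IEEE Trans. Inform. Theory 67 (2021); arXiv:1909.11929.

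[L] L. Larsson-Cohn, *$L^p$-norms of Hermite polynomials and an extremal problem on Wiener chaos*, Ark. Mat. 40 (2002), 133–144.

[MS] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.

[We] T. Weinberger, *Subspace uncertainty and sharp sampling thresholds on the Boolean cube*, arXiv:2610.12358.

[Wh] P. Whittle, *Bounds for the moments of linear and quadratic forms in independent variables*, Theory Probab. Appl. 5 (1960), 302–305.

[Ws] F. B. Weissler, *Two-point inequalities, the Hermite semigroup, and the Gauss–Weierstrass semigroup*, J. Funct. Anal. 32 (1979), 102–121.
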